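\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dper}{d^{\circ}}
\newcommand{\DF}{D_{\mathbb{F}}}
\newcommand{\Probe}{\textnormal{\textsc{Probe}}}

\title{Two Arrays Suffice for Approximate Fr\'echet Distance Queries\\ on Realistic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hoog, Rotenberg and Wong showed that a $c$-packed curve $P$ with $n$ vertices, in any geodesic metric space, admits a linear-size data structure for $(1+\eps)$-approximate discrete Fr\'echet distance queries. The query time is nearly linear in the size of the query curve and polylogarithmic in $n$. Their proof combines a well-separated pair decomposition, a decision algorithm and a separate optimization algorithm.

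We give a short, self-contained proof of their theorem. We store only the prefix sums and the sorted list of the edge lengths of $P$. A query is one binary search, and each step runs the textbook dynamic program with a cutoff. The same argument yields a better query time, and supports vertex insertions and deletions anywhere on $P$ in $O(\log n)$ worst-case time.
\end{abstract}

\section{Introduction}

The discrete Fr\'echet distance compares two curves $P$ and $Q$, with $n$ and $m$ vertices, by matching their vertices in order and minimizing the largest distance in a matched pair. Eiter and Mannila~\cite{EM} compute it in $O(nm)$ time by dynamic programming. Bringmann~\cite{Bringmann} proved that, under the Strong Exponential Time Hypothesis, even a $1.001$-approximation cannot be found in strongly subquadratic time.

\paragraph{Realistic curves.}
Driemel, Har-Peled and Wenk~\cite{DHW} call a curve \emph{$c$-packed} if every ball of radius $r$ contains at most $cr$ of its length. They obtain a $(1+\eps)$-approximation for two such curves in near-linear time, by simplifying both at a scale of about $\eps$ times their distance. Bringmann and K\"unnemann~\cite{BK} improve the dependence on $\eps$. Conradi, van der Hoog, van der Horst and Ophelders~\cite{CHHO} give a simple algorithm for the continuous distance in $\mathbb{R}^d$ when only one curve is $c$-packed.

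\paragraph{Finding the scale.}
The right scale depends on the distance that we want to compute. The usual remedy is to search over candidate distances with a decision algorithm. The candidates come from a well-separated pair decomposition (WSPD), and a further routine handles a distance that lies in a large gap between candidates~\cite{DHW,CF}. Conradi et al.~\cite{CHHO} search from a crude overestimate instead. Barenboim, Filtser, Filtser and Fischer~\cite{BFFF} use a set of $\tilde O(n)$ candidates that is weaker than a WSPD. Blank, Driemel, Har-Peled and Richter~\cite{BDHR} avoid the decision algorithm by propagating values through a WSPD-like decomposition of the parameter space. These algorithms are static: they spend $\Omega(n)$ work on every $Q$.

\paragraph{Data structures.}
For arbitrary curves in $\mathbb{R}^d$, Driemel and Har-Peled~\cite{DH} answer distance queries up to a constant factor. Filtser and Filtser~\cite{FF} reach a factor $1+\eps$, using space exponential in $m$. The main theorem of van der Hoog, Rotenberg and Wong~\cite{HRW} gives a factor $1+\eps$ with linear space when $P$ is $c$-packed. It holds for every $Q$, in every geodesic metric space with an approximate distance oracle.

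The only proof of this theorem that we know is the original one. It first develops a decision algorithm. It then searches over intervals obtained from a WSPD of the prefix lengths of $P$ (the \emph{1-TADD}). Finally, a second algorithm explores the free space while raising a threshold. Its analysis distinguishes whether the search ended in an interval or in a gap. For a gap, one shows that the simplification does not change across it, and one repeats the packing argument.

\paragraph{Contributions.}
We reprove this theorem and strengthen it (Table~\ref{tab:results}).

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & Previous result~\cite{HRW} & This paper \\
\hline
Space; preprocessing & $O(n)$; $O(n\log n)$ & $O(n)$; $O(n\log n)$ \\
\hline
Value query & $O\big(\frac{cm}{\eps}\log n\,(T+\log\frac{cm}{\eps}+\log n)\big)$ & $O\big(cm\,(\frac1\eps+\log n)(T+\log n)\big)$ \\
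\hline
Vertex update & at the ends, $O(\log^2 n)$ w.h.p. & anywhere, $O(\log n)$ worst case \\
\hline
\end{tabular}
\caption{Storing a $c$-packed curve for discrete Fr\'echet queries. Here $T=T_{\eps/6}$ is the oracle time. The last column is Theorem~\ref{thm:main} together with Corollaries~\ref{cor:faster} and~\ref{cor:dynamic}.}
\label{tab:results}
\end{table}

\emph{(1) An unsorted list of scales.}
We list the first $n$ multiples of each edge length. The list is neither sorted nor stored. It has one useful property: the simplification error at each entry is at most twice the preceding entry. This observation replaces the WSPD and the treatment of gaps.

\emph{(2) A single subroutine.}
At any scale, the dynamic program with a cutoff either computes the distance from the simplified curve to $Q$, or fails and thereby certifies that the scale is negligible. Binary search finds a failure that is directly followed by a success. By~(1), the error of that success is negligible too, so its value is the answer.

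\emph{(3) Extensions.}
The faster queries, subcurve queries and updates follow in a few lines each. We do not revisit the results of~\cite{HRW} on the continuous distance, map matching or the Hausdorff distance.

\section{Preliminaries}

We work in the model of~\cite{HRW}. Let $(\X,d)$ be a geodesic metric space. A \emph{curve} $P=(p_1,\dots,p_n)$ joins consecutive vertices by shortest paths, called \emph{edges}. The edge lengths of $P$ are part of the input. We write $P[i,j]$ for the subcurve from $p_i$ to $p_j$, and $\ell(P[i,j])$ for its length. As usual, length inside a ball is counted with multiplicity, $c\ge1$, $n\ge2$, and arithmetic on lengths takes constant time.

\paragraph{Distance oracles.}
For $\alpha>0$, a \emph{$(1+\alpha)$-approximate oracle} takes $a,b\in\X$ and returns, in $O(T_\alpha)$ time, a \emph{perceived} distance $\dper(a,b)$ with $|\dper(a,b)-d(a,b)|\le\alpha\, d(a,b)$.

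\paragraph{Discrete Fr\'echet distance.}
Let $Q=(q_1,\dots,q_m)$. A \emph{walk} is a sequence of cells of $[n]\times[m]$ from $(1,1)$ to $(n,m)$ in which each step adds $1$ to one or both coordinates. Its \emph{cost} is the largest $d(p_i,q_j)$ over its cells $(i,j)$. The distance $\DF(P,Q)$ is the least cost of a walk. Using $\dper$ in place of $d$ defines $\DF^\circ(P,Q)$. The oracle changes the cost of each walk by a factor in $[1-\alpha,1+\alpha]$, so $|\DF^\circ-\DF|\le\alpha\DF$ for any two curves.

\paragraph{Previous works: the ideas that we reuse.}
Greedy simplification and the packing argument are due to Driemel, Har-Peled and Wenk~\cite{DHW}. Simplifying by arc length, navigating the result through prefix sums, and counting cells row by row are due to van der Hoog, Rotenberg and Wong~\cite{HRW}. Section~\ref{sec:simplification} proves what we need of these. Discarding large entries of a dynamic program is a classical device; see Ukkonen~\cite{Ukkonen}. Conradi et al.~\cite{CHHO} also steer a search with a subroutine that may give up. Finally, it is folklore that the longest edge of a path determines its length up to a factor $n$. This fact underlies the coarse approximation of a metric by its minimum spanning tree~\cite{HarPeled}.

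\subsection{Results}

\begin{restatable}{theorem}{mainthm}
\label{thm:main}
Let $P$ be a $c$-packed curve with $n$ vertices in a geodesic metric space that has $(1+\alpha)$-approximate oracles with query time $O(T_\alpha)$. In $O(n\log n)$ time we can build a structure of size $O(n)$ that, given any curve $Q$ with $m$ vertices and any $0<\eps<1$, returns a value in $[(1-\eps)\DF(P,Q),(1+\eps)\DF(P,Q)]$ in time
\[
O\Big(\frac{cm}{\eps}\cdot\log n\cdot\big(T_{\eps/6}+\log n\big)\Big).
\]
\end{restatable}

This is the theorem of~\cite{HRW} on A-value queries, without the term $\log\frac{cm}{\eps}$ in the last factor. The algorithm is deterministic and does not need to know $c$.

\subsection{Corollaries}

\begin{restatable}{corollary}{fastercor}
\label{cor:faster}
The query time in Theorem~\ref{thm:main} can be reduced to $O\big(cm\,(\eps^{-1}+\log n)(T_{\eps/6}+\log n)\big)$.
\end{restatable}

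\begin{restatable}{corollary}{dynamiccor}
\label{cor:dynamic}
Within the same bounds, a query may specify a subcurve $P[i,j]$ in place of $P$. We can also insert or delete any vertex in $O(\log n)$ worst-case time, given the lengths of the new edges. The query time then refers to the packedness of the current curve.
\end{restatable}

\section{Simplification and two arrays}
\label{sec:simplification}

For a \emph{scale} $\mu\in(0,\infty]$, we partition the vertices of $P$ into consecutive \emph{blocks}. The first block starts at $p_1$. A block that starts at $p_x$ consists of all $p_y$ with $y\ge x$ and $\ell(P[x,y])<\mu$. The next vertex, if there is one, starts the next block.

The \emph{simplification} $P^\mu$ is the sequence of the first vertices of the blocks. For example, $P^\infty=(p_1)$. The \emph{width} $w(\mu)$ is the largest length of a block, where an edge between two blocks belongs to neither. Always $w(\mu)<\mu$, but $w(\mu)$ can be far smaller than $\mu$.

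\begin{lemma}
\label{lem:simplification}
Let $P$ be $c$-packed and let $\mu\in(0,\infty]$.
\begin{enumerate}
\item[(a)] Every curve $Q$ satisfies $|\DF(P^\mu,Q)-\DF(P,Q)|\le w(\mu)$.
\item[(b)] For finite $\mu$, a ball of radius $r$ contains at most $1+c(r+\mu)/\mu$ vertices of $P^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Move every vertex of $P$ to the first vertex of its block. This changes the cost of each walk by at most $w(\mu)$. The resulting curve is $P^\mu$ with consecutive repetitions of its vertices. Repetitions do not affect $\DF$: we may merge the copies of a column in a walk, or cross them by horizontal steps, at the same cost.

(b) For each vertex of $P^\mu$ in the ball, other than the last vertex of $P^\mu$, follow $P$ from that vertex for length $\mu$. Each such arc ends no later than the start of the next block, so the arcs are non-overlapping parts of $P$. They lie in the concentric ball of radius $r+\mu$. Hence there are at most $c(r+\mu)/\mu$ of them.
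\end{proof}

\begin{definition}
\label{def:structure}
The data structure consists of two arrays: the prefix sums $\lambda_i=\ell(P[1,i])$ for $i\in[n]$, and the positive edge lengths of $P$ in sorted order, $e_1\le\dots\le e_s$.
\end{definition}

Both arrays take $O(n)$ space and $O(n\log n)$ time to build. We never construct $P^\mu$ in advance. The vertex after $p_x$ on $P^\mu$ is the first $p_y$ with $\lambda_y\ge\lambda_x+\mu$. We find it, or learn that there is none, in $O(\log n)$ time.

\section{The ladder technique}
\label{sec:ladder}

\begin{definition}
The \emph{ladder} of $P$ is the sequence
\[
(\mu_0,\dots,\mu_N)=(\,0,\quad e_1,2e_1,\dots,ne_1,\quad e_2,2e_2,\dots,ne_2,\quad\dots,\quad e_s,2e_s,\dots,ne_s,\quad\infty\,).
\]
\end{definition}

Here $N=sn+1\le n^2$. We compute an entry from its index when we need it, since $\mu_{(k-1)n+a}=a\,e_k$ for $k\in[s]$ and $a\in[n]$. From one entry to the next, the ladder may drop, or it may jump by an arbitrarily large factor. Neither matters for the following lemma.

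\begin{lemma}
\label{lem:ladder}
For all $0\le t<N$ we have $w(\mu_{t+1})\le2\mu_t$.
\end{lemma}

\begin{proof}
Within the run of multiples of one $e_k$, we have $w(\mu_{t+1})<\mu_{t+1}\le2\mu_t$. Every other step goes from $ne_k$ to $e_{k+1}$ for some $0\le k\le s$, where $e_0=0$ and $e_{s+1}=\infty$. At scale $e_{k+1}$, each edge inside a block is strictly shorter than $e_{k+1}$, so its length is at most $e_k$. A block has fewer than $n$ edges, and thus $w(e_{k+1})\le ne_k$.
\end{proof}

\section{Approximating the discrete Fr\'echet distance}
\label{sec:query}

Fix a query $(Q,\eps)$ and a $(1+\eps/6)$-approximate oracle. For later use we allow $0<\eps\le1$. Write
\[
D=\DF(P,Q)\qquad\text{and}\qquad\nu(\mu)=\DF^\circ(P^\mu,Q).
\]
By Lemma~\ref{lem:simplification}(a), simplifying changes the distance by at most $w(\mu)$. The oracle then changes it by at most $\frac{\eps}{6}(D+w(\mu))$. So for every $\mu\in(0,\infty]$,
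\begin{equation}
\label{eq:error}
|\nu(\mu)-D|\le\frac{\eps D}{6}+2w(\mu).
\end{equation}

\subsection{The dynamic program with a cutoff}

\begin{lemma}
\label{lem:probe}
For $0<\mu<\infty$, there is a procedure $\Probe(\mu)$ that takes $O\big(\frac{cm}{\eps}(T_{\eps/6}+\log n)\big)$ time and either returns $\nu(\mu)$ or fails. It fails only if $\mu<\eps D/12$.
\end{lemma}

\begin{proof}
Set $R=16\mu/\eps$. The procedure will fail exactly when $\nu(\mu)>R$. In that event, \eqref{eq:error} and $w(\mu)<\mu$ give $16\mu/\eps<\frac76D+2\mu/\eps$, that is, $\mu<\eps D/12$.

\emph{The procedure.}
Let $P^\mu=(u_1,\dots,u_h)$, and let $F(i,j)$ be the perceived distance $\DF^\circ$ between $(u_1,\dots,u_i)$ and $(q_1,\dots,q_j)$. Then $\nu(\mu)=F(h,m)$. Considering the last step of a walk gives the recurrence of~\cite{EM}:
\[
F(i,j)=\max\big\{\dper(u_i,q_j),\ \min\{F(i-1,j),\,F(i,j-1),\,F(i-1,j-1)\}\big\}.
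\]
Here we omit cells outside the table, and for $(1,1)$ the minimum is $0$. Call a cell \emph{live} if $F(i,j)\le R$. For a live cell other than $(1,1)$, the minimum is attained at a live predecessor. So only live cells need to pass on their values.

Keep labelled cells in a balanced search tree, ordered by row $j$ and then by column $i$. Initially it holds $(1,1)$ with label $0$. Until the tree is empty, remove its first cell $(i,j)$ and let $f$ be the maximum of its label and $\dper(u_i,q_j)$. If $f\le R$, insert its at most three successors with label $f$; a cell that is already present keeps the smaller label.

Successors come later in the order, so each cell is removed at most once. By induction along the order, every live cell is removed with $f=F(i,j)$, and every other removed cell has $f\ge F(i,j)>R$. Return $F(h,m)$ if $(h,m)$ is live, and fail otherwise.

\emph{Running time.}
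A live cell $(i,j)$ has $d(u_i,q_j)\le\frac65R\le20\mu/\eps$. By Lemma~\ref{lem:simplification}(b), each row has at most $1+21c/\eps$ live cells. Thus we handle $O(cm/\eps)$ cells in total. Each costs one oracle call, one search for $u_{i+1}$ (a cell stores the index of $u_i$ in $P$), and $O(1)$ tree operations. The tree only ever holds cells of two consecutive rows, so each operation takes $O(\log n)$ time.
\end{proof}

\subsection{Answering a value query}

\mainthm*

\begin{proof}
Store $P$ as in Definition~\ref{def:structure}, and answer a query as follows.
\begin{enumerate}
\item Set $a\gets0$, $b\gets N$ and $v\gets\max_j\dper(p_1,q_j)$, which equals $\nu(\infty)$.
\item While $b>a+1$, run $\Probe(\mu_t)$ for $t=\lfloor(a+b)/2\rfloor$.
\begin{itemize}
\item If it fails, set $a\gets t$.
\item Otherwise, set $b\gets t$ and $v\gets\nu(\mu_t)$.
\end{itemize}
\item Return $v$.
\end{enumerate}

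\emph{Correctness.}
Throughout, $\mu_a\le\eps D/12$ and $v=\nu(\mu_b)$. This holds at the start because $\mu_0=0$ and $\mu_N=\infty$, and Lemma~\ref{lem:probe} preserves it. No monotonicity in $t$ is needed. At the end $b=a+1$, so \eqref{eq:error} and Lemma~\ref{lem:ladder} give
\begin{equation}
\label{eq:final}
|v-D|\ \le\ \frac{\eps D}{6}+2w(\mu_{a+1})\ \le\ \frac{\eps D}{6}+4\mu_a\ \le\ \frac{\eps D}{2}.
\end{equation}

\emph{Running time.}
Step~1 makes $m$ oracle calls. Step~2 makes at most $\lceil\log_2N\rceil=O(\log n)$ probes. Each has $0<t<N$, and hence a finite positive scale, so Lemma~\ref{lem:probe} gives the bound.
\end{proof}

\section{Faster queries, subcurves and updates}
\label{sec:extensions}

As in~\cite{DHW}, we save time by computing a constant-factor approximation first.

\fastercor*

\begin{proof}
Run the query with $1$ in place of $\eps$; the $(1+\eps/6)$-approximate oracle is accurate enough for this. By~\eqref{eq:final}, we obtain $v\in[D/2,3D/2]$ in $O(cm\log n\,(T_{\eps/6}+\log n))$ time. If $v=0$, return $0$. Otherwise, run one probe with the given $\eps$ at the scale $\mu=\eps v/6\in[\eps D/12,\eps D/4]$. By Lemma~\ref{lem:probe}, it does not fail. By~\eqref{eq:error}, its value differs from $D$ by at most $\eps D/6+\eps D/2\le\eps D$.
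\end{proof}

\dynamiccor*

\begin{proof}
A subcurve $P[i,j]$ is $c$-packed, has at most $n$ vertices, and uses only edges of $P$. So the proof of Lemma~\ref{lem:ladder} applies to the blocks of $P[i,j]$ and the ladder of $P$. We run the same query, starting at $p_i$ and ignoring all vertices after $p_j$.

For updates, replace each array by a balanced tree with subtree sizes. The first tree holds the vertices in curve order, each with the length of its incoming edge, and maintains subtree sums of these lengths. The second holds the positive edge lengths in sorted order. One descent, in $O(\log n)$ time, yields $p_x$ and $\lambda_x$, or the first $y$ with $\lambda_y\ge\lambda_x+\mu$, or $e_k$. A query needs nothing else, and its running time already allows $O(\log n)$ for each such access. An update creates or destroys at most three edges, so it takes $O(1)$ operations on each tree.
\end{proof}

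\end{document}
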